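# A Greedy Proof for Lossless Source Coding With Action Dependent Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** One encoder describes a memoryless source to $K$ decoders, which then take cost constrained actions that determine their side information. Chia, Asnani and Weissman found the least rate that allows lossless recovery. We give a short, self-contained proof of their theorem. The code is built greedily, one bin at a time, and each bin comes with its own action sequence. The analysis needs only the weak law of large numbers, the union bound and the pigeonhole principle. It uses no random codebook, random binning, covering lemma or typicality lemma. The same construction handles actions taken at the encoder, for an arbitrary action channel.

## I. Introduction

Lossless compression with side information (S.I.) at the decoder goes back to Slepian and Wolf [1]. Permuter and Weissman [2] allowed the S.I. to depend on costly actions, and Chia, Asnani and Weissman [3] extended that model to several decoders. The main theorem of [3] says that, when the decoders act, the least rate for lossless recovery is the minimum of $I(X;A)+\max_j H(X|Y_j,A)$ over action distributions that meet the cost constraint.

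The achievability proof sketched in [3], like that in [2], has one layer for each of these two terms. A random action codebook is shown to cover the source, and the source is then randomly binned as in [5]. A full analysis draws on the covering lemma, the conditional typicality lemma and the size of conditionally typical sets [4]. General one-shot methods such as [11] avoid typicality, but rely on random codebooks and a matching lemma.

In this paper, we replace both layers by one greedy rule: among all allowed action sequences, take the one that lets us pack the most source probability into the next bin. Out of $N$ disjoint bins, one has probability at most $1/N$. A single averaging inequality shows that the rule produces such a light bin only when almost nothing is left to encode. Actions are never described separately, so no covering step arises.

The ingredients have classical precedents. Covering a source by channel codes is the original method of [1]. The way we fill a bin is Feinstein's maximal code construction [6], which was applied to several channels at once in [7]. Repeated extraction of maximal codes is a technique of Ahlswede and Körner [8]; see also [9]. Decoding thresholds that depend on the source probability appear in joint source-channel coding [10]. Our contribution is to let each bin choose its action and to measure bins by probability instead of size, which removes both the covering and the counting. Our converse is a shortened form of the one in [2], [3].

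Section II fixes the model. Section III proves the main theorem of [3]. Section IV, which is not needed for that proof, treats actions at the encoder, and Section V concludes.

## II. Problem Definition

Alphabets are finite, logarithms are to base 2, and boldface letters denote sequences of length $n$. The source is i.i.d. with pmf $p(x)$, and we write $p(S)$ for the probability of a set $S\subseteq\mathcal X^n$.

The *action channel* $p(y_1,\dots,y_K|x,a)$ is memoryless, and decoder $j$ sees its $j$th output. Let $\mathsf P_{\mathbf x,\mathbf a}$ be the joint law of the $K$ output sequences for inputs $(\mathbf x,\mathbf a)$, and let $W_j(\mathbf y|\mathbf x,\mathbf a)$ be its $j$th marginal. Actions have costs $\Lambda:\mathcal A\to[0,\infty)$, with $\Lambda(\mathbf a)=\frac1n\sum_i\Lambda(a_i)$. The budget is $C\ge\min_a\Lambda(a)$.

### A. Source coding with actions taken at the decoders

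An $(n,2^{nR})$ code maps the source $\mathbf X$ to a message $M\in[1:N]$, where $N=\lfloor 2^{nR}\rfloor$. The action sequence $\mathbf A$ is a function of $M$. Decoder $j$ computes an estimate $\hat{\mathbf X}_j$ from $(M,\mathbf Y_j)$.

A rate $R\ge0$ is *achievable* if, for every $\epsilon>0$ and all large $n$, some code satisfies
$$P_e:=\mathsf P\{\hat{\mathbf X}_j\ne\mathbf X\text{ for some }j\}\le\epsilon,\qquad \mathsf E\,\Lambda(\mathbf A)\le C+\epsilon .$$
The *minimum rate* is the infimum of the achievable rates.

### B. Source coding with actions taken at the encoder

The only change is that $\mathbf A$ may be any function of $\mathbf X$.

## III. Lossless source coding with actions at the decoders

**Theorem 1** (Chia, Asnani and Weissman [3, Theorem 1]). *For any $K$ and any action channel, the minimum rate with actions at the decoders is*
$$\min\Big[I(X;A)+\max_{j\in[1:K]}H(X|Y_j,A)\Big],$$
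*where the minimum is over all $p(x)p(a|x)p(y_1,\dots,y_K|x,a)$ with $\mathsf E\Lambda(A)\le C$.*

Both halves of the proof use the chain rule identity
$$r_j:=I(X;A)+H(X|Y_j,A)=H(X)+H(Y_j|X,A)-H(Y_j|A).\tag{1}$$

### Achievability

Fix $p(a|x)$ with $\mathsf E\Lambda(A)\le C$. Fix $R>r>\max_j r_j$ and $\epsilon\in(0,1)$, and put $\gamma=2^{nr}$.

In this part, $(\mathbf X,\mathbf A,\mathbf Y_1,\dots,\mathbf Y_K)$ denotes $n$ i.i.d. copies of $(X,A,Y_1,\dots,Y_K)$. This is a reference distribution, not the one induced by the code. Let $q_j(\mathbf y|\mathbf a)$ be the conditional pmf of $\mathbf Y_j$ given $\mathbf A$.

Call $\mathbf a$ *allowed* if $p(\mathbf a)>0$ and $\Lambda(\mathbf a)\le C+\epsilon$. For allowed $\mathbf a$, define
$$T_j(\mathbf x,\mathbf a)=\{\mathbf y:\ q_j(\mathbf y|\mathbf a)\le\gamma\,p(\mathbf x)\,W_j(\mathbf y|\mathbf x,\mathbf a)\}.$$
Summing the defining inequality over $\mathbf y$ gives
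$$q_j\big(T_j(\mathbf x,\mathbf a)\,\big|\,\mathbf a\big)\le\gamma\,p(\mathbf x).\tag{2}$$

Let $\eta$ be the probability that $\mathbf A$ is not allowed or that $\mathbf Y_j\notin T_j(\mathbf X,\mathbf A)$ for some $j$. The quantities
$$\Lambda(\mathbf A)\qquad\text{and}\qquad\frac1n\log\frac{q_j(\mathbf Y_j|\mathbf A)}{p(\mathbf X)\,W_j(\mathbf Y_j|\mathbf X,\mathbf A)}$$
are averages of bounded i.i.d. variables. Their means are $\mathsf E\Lambda(A)\le C$ and, by (1), $r_j<r$. So $\eta\to0$ by the weak law of large numbers. Since $R>r$, for all large $n$ we have
$$\eta+K\gamma/N\le\epsilon^2.\tag{3}$$
In particular, allowed sequences exist.

*Codebook Generation:*

- A *scan* of a set $S\subseteq\mathcal X^n$ with an allowed action $\mathbf a$ fills one bin. Start with an empty bin and empty sets $U_1,\dots,U_K$, where $U_j$ will hold the outputs already claimed at decoder $j$. Visit each $\mathbf x\in S$ in turn and test whether
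$$\mathsf P_{\mathbf x,\mathbf a}\{\mathbf Y_j\in T_j(\mathbf x,\mathbf a)\setminus U_j\text{ for all }j\}\ge1-\epsilon.\tag{4}$$
If so, put $\mathbf x$ in the bin, give it the decoding sets $T_j(\mathbf x,\mathbf a)\setminus U_j$, and then add $T_j(\mathbf x,\mathbf a)$ to $U_j$ for each $j$.
- Let $S_1=\mathcal X^n$. In round $m=1,\dots,N$, scan $S_m$ separately with every allowed action. Keep a resulting bin $B_m$ of largest probability, together with its action $\mathbf a(m)$ and its decoding sets. Put $S_{m+1}=S_m\setminus B_m$.

*Encoding:*

- Send the index $m$ of the bin that contains the source sequence. If there is none, send $1$.

*Decoding:*

- The decoders take the action $\mathbf a(m)$. Decoder $j$ outputs the member of $B_m$ whose $j$th decoding set contains its observation. There is at most one, because these sets are disjoint. If there is none, the output is arbitrary.

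*Analysis:*

Every action used costs at most $C+\epsilon$. By (4), each binned sequence is recovered by all the decoders with probability at least $1-\epsilon$. Hence $P_e\le\epsilon+p(S_{N+1})$, and it remains to bound $p(S_{N+1})$.

The $N$ bins are disjoint, so some round $m$ has $p(B_m)\le1/N$. By the greedy choice, *every* scan in that round produced a bin of probability at most $1/N$. Let $U_j(\mathbf a)$ be the final value of $U_j$ in that round's scan with action $\mathbf a$. Summing (2) over the bin of this scan gives
$$q_j\big(U_j(\mathbf a)\,\big|\,\mathbf a\big)\le\gamma/N.\tag{5}$$

With these final sets, every $\mathbf x\in S_m$ fails test (4). A rejected sequence failed it already when the sets were smaller, and an accepted sequence now has $T_j(\mathbf x,\mathbf a)\subseteq U_j(\mathbf a)$.

Let $F$ be the event that $\mathbf A$ is not allowed or that $\mathbf Y_j\notin T_j(\mathbf X,\mathbf A)\setminus U_j(\mathbf A)$ for some $j$. We have just shown that, given $(\mathbf X,\mathbf A)$, this event has probability at least $\epsilon$ whenever $\mathbf X\in S_m$. Therefore
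$$\epsilon\,p(S_m)\le\mathsf P(F)\overset{(a)}{\le}\eta+\sum_{j=1}^K\ \sum_{\mathbf a\text{ allowed}}p(\mathbf a)\,q_j\big(U_j(\mathbf a)\,\big|\,\mathbf a\big)\overset{(b)}{\le}\epsilon^2,\tag{6}$$
where $(a)$ is the union bound and $(b)$ uses (5) and (3). Thus $p(S_{N+1})\le p(S_m)\le\epsilon$, and $P_e\le2\epsilon$. Since $\epsilon$ is arbitrary, $R$ is achievable.

### Converse

Take a code with $P_e\le\epsilon$ and $\mathsf E\Lambda(\mathbf A)\le C+\epsilon$. Boldface variables now have the law induced by this code.

Let $Q$ be uniform on $[1:n]$ and independent of them, and put $(X,A,Y_1,\dots,Y_K)=(X_Q,A_Q,Y_{1Q},\dots,Y_{KQ})$. This tuple has a law of the form $p(x)p(a|x)p(y_1,\dots,y_K|x,a)$, with $\mathsf E\Lambda(A)\le C+\epsilon$. For every $j$,
$$\begin{aligned}
nH(X)+nH(Y_j|X,A)&\overset{(a)}{=}H(\mathbf X,\mathbf Y_j)\\
&\le H(M)+H(\mathbf Y_j|M)+H(\mathbf X|M,\mathbf Y_j)\\
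&\overset{(b)}{\le}nR+nH(Y_j|A)+1+n\epsilon\log|\mathcal X|.
\end{aligned}\tag{7}$$
Step $(a)$ holds because the source and channel are memoryless and $\mathbf A$ is a function of $\mathbf X$. In step $(b)$, the last term is bounded by Fano's inequality. The middle term satisfies $H(\mathbf Y_j|M)\le\sum_iH(Y_{ji}|A_i)\le nH(Y_j|A)$, because $\mathbf A$ is a function of $M$.

By (1), this says that $R\ge\max_jr_j-1/n-\epsilon\log|\mathcal X|$. Let $\epsilon\to0$ and $n\to\infty$, and pass to a subsequence along which $p(a|x)$ converges. By continuity, the limit satisfies $\mathsf E\Lambda(A)\le C$ and $R\ge\max_jr_j$. This proves Theorem 1. ∎

*Remark 3.1:* The rate $I(X;A)$ is paid inside the single threshold that defines $T_j$. On outcomes of positive probability, Bayes' rule gives
$$\frac{q_j(\mathbf y|\mathbf a)}{p(\mathbf x)W_j(\mathbf y|\mathbf x,\mathbf a)}=\frac{p(\mathbf a|\mathbf x)}{p(\mathbf a)}\cdot\frac1{p(\mathbf x|\mathbf y,\mathbf a)}.$$
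The two factors correspond to the two layers in [3]. The greedy code needs only their product.

## IV. Actions taken at the encoder

The next formula is known for $K=1$ [2]; see also [12]. For general $K$, it is proved in [3, Theorem 4] under the assumption that $A$ is a function of each $Y_j$, in which case $H(X)-I(X,A;Y_j)=H(X|Y_j,A)-H(A|X)$. The greedy argument does not need that assumption.

**Theorem 2.** *For any $K$ and any action channel, the minimum rate with actions at the encoder is*
$$\Big[\min\max_{j\in[1:K]}\big\{H(X)-I(X,A;Y_j)\big\}\Big]^+,$$
*where the minimum is over the same distributions as in Theorem 1.*

*Proof.* Put $s_j=H(X)-I(X,A;Y_j)=H(X)+H(Y_j|X,A)-H(Y_j)$.

*Converse.* In (7), use the bound $H(\mathbf Y_j|M)\le nH(Y_j)$ instead. The remaining steps are unchanged and give $R\ge\max_js_j$.

*Achievability.* Fix a feasible $p(a|x)$, and take $R\ge0$ with $R>r>\max_js_j$. In the definition of $T_j$, replace $q_j(\mathbf y|\mathbf a)$ by the unconditional pmf $q_j(\mathbf y)$ of $\mathbf Y_j$. Then (2) and (3) hold as before.

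In round $m$, make just one scan of $S_m$. Accept $\mathbf x$ if (4) holds for some allowed $\mathbf a$. Use that $\mathbf a$ to define its decoding sets and to update the $U_j$, and let the encoder take this action on seeing $\mathbf x$. Unbinned sequences get message $1$ and any allowed action. Decoding is as before and does not require knowing the action.

In a round with $p(B_m)\le1/N$, the final sets satisfy $q_j(U_j)\le\gamma/N$. Every $\mathbf x\in S_{m+1}$ was rejected, so it fails (4) with these sets for every allowed $\mathbf a$. As in (6),
$$\epsilon\,p(S_{m+1})\le\eta+\sum_jq_j(U_j)\le\epsilon^2,$$
and so $P_e\le2\epsilon$. ∎

## V. Conclusion

The optimal rate in [3] is attained by filling bins greedily and letting each bin select its action. The lightest bin bounds the probability left unencoded, and this one estimate replaces both the covering and the binning analyses. Letting each source sequence select its action gives the corresponding result for actions at the encoder.

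## References

[1] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, no. 4, 1973.

[2] H. H. Permuter and T. Weissman, "Source coding with a side information 'vending machine'," *IEEE Trans. Inf. Theory*, vol. 57, no. 7, 2011.

[3] Y.-K. Chia, H. Asnani and T. Weissman, "Multi-terminal source coding with action dependent side information," arXiv:1110.6916, 2011.

[4] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[5] T. M. Cover, "A proof of the data compression theorem of Slepian and Wolf for ergodic sources," *IEEE Trans. Inf. Theory*, vol. 21, no. 2, 1975.

[6] A. Feinstein, "A new basic theorem of information theory," *IRE Trans. Inf. Theory*, vol. 4, no. 4, 1954.

[7] D. Blackwell, L. Breiman and A. J. Thomasian, "The capacity of a class of channels," *Ann. Math. Statist.*, vol. 30, no. 4, 1959.

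[8] R. Ahlswede and J. Körner, "Source coding with side information and a converse for degraded broadcast channels," *IEEE Trans. Inf. Theory*, vol. 21, no. 6, 1975.

[9] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge University Press, 2011.

[10] T. S. Han, *Information-Spectrum Methods in Information Theory*. Springer, 2003, ch. 3.

[11] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616, 2018.

[12] O. Sabag, H. H. Permuter and A. Cohen, "Lossless coding of correlated sources with actions," *IEEE Trans. Inf. Theory*, vol. 63, no. 2, 2017.
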